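\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CS}{{\rm CS}}
\newcommand{\B}{{\cal B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\begin{document}
\title{An algebraic proof of the large mass finiteness and of the exact
level shift of Yang-Mills-Chern-Simons theory in $D=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang-Mills-Chern-Simons theory is shown to be finite, in all loop orders,
around every flat connection on every closed oriented Riemannian
three-manifold, and to remain finite when the topological mass tends to
infinity at fixed level $k$. The limit is pure Chern-Simons perturbation
theory at level exactly $k+h$, where $h$ is the dual Coxeter number. The shift
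is controlled by descent equations. Neither analyticity in the momenta nor
invariance under large gauge transformations is assumed.
\end{abstract}

The ultraviolet finiteness of the Yang-Mills-Chern-Simons (YMCS) theory was
observed at one loop~\cite{djt,pr} and then at two loops~\cite{gmr}. Del Cima,
Franco, Helay\"el-Neto and Piguet~\cite{dfhp} proved that its
$\beta$-functions and anomalous dimensions vanish to all orders, in the Landau
gauge and on manifolds with the topology of $\R^3$; see also~\cite{barnich}.
Their theorem has since been carried over to other gauges~\cite{azevedo}.

These results hold at fixed topological mass $m$ and do not restrict finite
renormalizations. They leave open the limit $m\to\infty$ at fixed level $k$,
where power counting allows powers and logarithms of $m$ in every order. The
limit is expected to be the pure Chern-Simons (CS) theory~\cite{ft}, with $k$
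replaced by $k+h$ in perturbative formulas~\cite{witten}. Pisarski and
Rao~\cite{pr} found this shift at one loop, argued that the zero momentum
limits exist to all orders (see also~\cite{chen}), and related the absence of
further corrections to large gauge invariance. In flat space the limit and the
shift have been computed up to two loops~\cite{gmr,csw}. The all-order argument
of Brandt, Das and Frenkel~\cite{bdf}, modelled on the Coleman-Hill
theorem~\cite{ch}, assumes that the axial gauge amplitudes are analytic in the
momenta. That of~\cite{sy} concerns Wilsonian actions without a bare CS term.

This letter establishes the limit and the shift to all orders, with no
restriction on the topology. We use the algebraic method~\cite{book}. As
in~\cite{dfhp}, we exploit the fact that the CS density is invariant only up to
a derivative. Its descent equations end on a cubic ghost polynomial, which is
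not renormalized in the Landau gauge~\cite{taylor,bps}. This mechanism is known
from the study of the Adler-Bardeen theorem~\cite{ps}; here it will show that
the limiting level has derivative one with respect to $k$. The analytic tools
are proved below. They adapt the large mass expansion of
Smirnov~\cite{smirnov} to the heat kernel methods of Costello~\cite{costello}
and of Dang and Zhang~\cite{dz}.

Let $G$ be a compact connected group with simple Lie algebra $\g$, and
normalize the inner product by $f_{acd}f_{bcd}=h\delta_{ab}$. A {\it
background} is a closed oriented Riemannian three-manifold $M$ with a flat
$G$-connection. On adjoint-valued forms, $d$ is the covariant differential,
$d^\dagger$ its adjoint, $\Delta$ the Laplacian and $\Pi$ the projector on
harmonic forms. On one-forms we put $D=*d$. The background is {\it acyclic} if
$\Pi=0$. The ghost, the gauge field and their antifields are the components, of
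degrees $0,1,2,3$, of $\phi=c+A+A^*+c^*$. The weight is $e^{-\Sigma/\hbar}$,
where
\be
\Sigma=S_\CS+\frac{i\ep}2\|F\|^2,\qquad
S_\CS=\int\Big(\frac12\la\phi,d\phi\ra+\frac16\la\phi,[\phi,\phi]\ra\Big),
\label{action}
\ee
$F=dA+\frac12[A,A]$, $\hbar=4\pi i/k$ and $\ep=1/m>0$. The gauge coupling is
$g^2=4\pi m/k$. In the Landau gauge one integrates over ${\rm Im}\,d^\dagger$,
the antighost being absorbed in $A^*$. The propagator is $\int_0^\infty P_t\,dt$,
with
\be
P_t=d^\dagger e^{-t\Delta}\ \ (\mbox{ghosts}),\qquad
P_t=(1-e^{-t/\ep^2})(D-i\ep D^2)e^{-t\Delta}\ \ (\mbox{gauge field}).
\label{prop}
\ee

We write $W(\phi)$ for the sum of connected graphs with $\phi$ on the
amputated legs, and $\Gamma(\phi)$ for the free action plus the one-particle
irreducible (1PI) graphs. Each determines the other through a sum over trees.
The free determinant is omitted. All statements are meant order by order in
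$\hbar$ and in the number of legs, for smooth $\phi$. Terms independent of
$\phi$ are dropped, except in (v) and its proof. Let $\Gamma_\CS(\phi;\hbar)$
be the vertex functional of $S_\CS$, defined by cutting off the propagator at
$t=\delta^2$ and letting $\delta\to0$ with no counterterm; we shall see that
this limit exists. Our results are the following.

{\it
(i) On every background the YMCS functional $\Gamma$ can be defined so as to
obey the Slavnov-Taylor (ST) identity, and it depends on no renormalization
scale.

(ii) There are series $Z_A,Z_c=1+O(1/k)$, depending only on $\g$, such that on
every background, as $m\to\infty$,
\be
\Gamma(\phi)=\lambda\,\Gamma_\CS(T\phi;\hbar/\lambda)+O(m^{-1/2}),
\label{main}
\ee
where $\lambda=Z_AZ_c^2$ and
$T\phi=c+Z_c^{-1}A+\lambda^{-1}Z_cA^*+\lambda^{-1}c^*$.

(iii) The level of the limit is $k\lambda=k+h$, to all orders.

(iv) On $\R^3$ the functional $W$ exists as an infinite volume limit. As
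$m\to\infty$ the exact gauge and ghost propagators tend, as distributions after
amputation, to the free CS propagators divided by $Z_A$ and $Z_c$.

(v) On an acyclic background, the sum of the connected vacuum graphs, minus
background independent multiples of ${\rm Vol}(M)$ and of the integrated scalar
curvature $\int R$, tends to the series of Axelrod-Singer
integrals~\cite{as} at level $k+h$.}

\noindent By (iv), $kZ_AZ_c^2$ is the renormalized level of Pisarski and Rao.

We first introduce sources for the descent equations. Signs are fixed so that
the BRS operator acts as $\B_\Sigma\phi=-d\phi-\frac12[\phi,\phi]$, apart from
the Yang-Mills term in $\B_\Sigma A^*$. For $\tilde A=c+A$ one has
$(\B_\Sigma+d)\tilde A+\frac12[\tilde A,\tilde A]=F$. Hence
\be
{\cal O}=\frac12\la\tilde A,F\ra-\frac1{12}\la\tilde A,[\tilde A,\tilde A]\ra
\label{ladder}
\ee
satisfies $(\B_\Sigma+d){\cal O}=\frac12\la F,F\ra=0$. Its three-form part is
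the CS density of $A$. We add $\int\eta\,{\cal O}$ to $\Sigma$, where
$\eta=\eta_0+\dots+\eta_3$ and $\eta_p$ is an external $p$-form of ghost number
$-p$. We let $\eta$ transform into $-d\eta$ and work to first order in $\eta$.
The classical master equation then holds. The linear part of the BRS operator,
acting on $\phi$ and $\eta$, is called $Q$. Dimensions are listed in
Table~\ref{table}; the word ``dimension'' alone refers to $d_{\rm IR}$.

A {\it local} functional will always be the integral of a polynomial in the
fields, the curvature and their covariant derivatives, contracted with
$SO(3)\times G$-invariant tensors, with the same coefficients on all
backgrounds. If it depends on $\phi$ it is at least quadratic, since $\g$ has
no invariant vector.

Local functionals are determined by their values on acyclic backgrounds. As the
metric is arbitrary, it suffices to see that one such background exists. The
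$n$-torsion of a maximal torus, for large $n$, and a finite lift of the Weyl
group generate a finite subgroup $E\subset G$ with $\g^E=0$. Every finite group
acts freely on some rational homology three-sphere $N$~\cite{cl}, preserving
the orientation by the Lefschetz formula. The cohomology of $N/E$ with
coefficients in $\g$ is then $\g^E\oplus\g^E=0$.

Our regularization is analytic. By a {\it line} we mean a finite sum of kernels
\be
\int_0^1d\tau\,\tau^{jz+n}f(\tau,z)\,L\,e^{-\tau^2\Delta}+K_z .
\label{line}
\ee
Here $j\ge1$ and $n$ are integers, $f$ is smooth on $[0,1]$, $L$ is a
differential operator built from $d$ and $*$, and $K_z$ is a smooth kernel.
Both $f$ and $K_z$ are holomorphic in a right half plane containing $z=0$. The
regularized propagator $P_z=\int_0^\infty(\mu^2t)^zP_t\,dt$ is a line, because
$P_t$ annihilates harmonic forms. Two lines {\it agree at $z=0$} if their
integrands and their smooth parts do.

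A {\it model} consists of lines and of local vertices $U$ with coefficients
meromorphic at $z=0$. They are formal series in $\hbar$ and possibly in
nilpotent parameters, such as $\eta$, and the vertices are at least cubic when
all these parameters vanish. Its connected functional is $W_z[U]$. Orders are
arranged by the degree in the nilpotent parameters, then by the power of
$\hbar$, then by the number of legs. Each order involves finitely many graphs,
and a graph with at least one line contains only vertices of lower order than
its own.

The analytic input is one expansion formula. Multiply the integrands of some of
the lines by $\chi(\tau/\delta)$, where $\chi(s)$ is either $1-e^{-s^2}$ or the
characteristic function of $s\ge1$, and call the resulting functional
$W^\chi_z$. {\it Every amplitude is meromorphic near $z=0$ and, as
$\delta\to0$,
\be
W_z^\chi[V]\sim W_z[H(V)],\qquad H(V)=V+\sum_\gamma H_\gamma(V).
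\label{expansion}
\ee
The sum runs over connected graphs with vertices $V$ and at least one line.
Each $H_\gamma$ is a series in $\delta^{\nu+nz}$, with $n$ in a finite set and
integers $\nu$ bounded below, whose coefficients are local and meromorphic at
$z=0$. In each order the expansion is uniform on a small circle $|z|=r$.}

To prove this, consider one graph. The kernels $K_z$, and the parts of the heat
kernels supported away from the diagonal, are smooth factors, the latter down
to $\tau=0$. Near the diagonal any derivative of the heat kernel has the form
$\tau^{-N}\kappa(\tau,y,(x-y)/\tau)$, with $\kappa$ smooth up to $\tau=0$ and
of Schwartz class in its last argument~\cite{bgv}. Fix an ordering of the
numbers $\tau_e$, $\delta$ and $1$, and let $\sigma_i\in[0,1]$ be the ratios of
consecutive ones. Go through the near-diagonal lines in increasing order of
$\tau_e$, keeping those which close no cycle. Take as integration variables
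their $u_e=(x-y)/\tau_e$ and one point of each resulting tree. For every other
near-diagonal line, $(x-y)/\tau_e$ is a linear combination of the $u$'s whose
coefficients are monomials in $\sigma$. The factors $\chi$ are smooth in
$\sigma$. After integration over positions we are thus left with
\be
\Phi(\sigma)\prod_i\sigma_i^{a_i}\ \prod_e\frac{d\tau_e}{\tau_e},\qquad
a_i\in\mathbb{Z}+z\sum_{e\in\gamma_i}j_e ,
\label{sector}
\ee
where $\Phi$ is smooth on the closed cube and $\gamma_i$ is the set of lines
lying below the $i$-th gap. Taylor's formula gives the continuation from large
${\rm Re}\,z$.

The number $\delta$ is the product of the $\sigma_i$ lying above it. If there is
only one, Taylor's formula also gives the expansion in $\delta$. Otherwise take
the Mellin transform in $\delta$, which adds a variable $w$ to the
corresponding exponents. Integration by parts shows that it is
$O(|{\rm Im}\,w|^{-2})$ in vertical strips. Its poles lie at
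$w=-a_i,-a_i-1,\dots$. They are simple for $|z|=r$ small, because these
$\gamma_i$ are strictly increasing. Shifting the contour gives an expansion
with a uniform remainder.

A residue coming from $\sigma_i$ is obtained as follows. One scales $\delta$
and the $\tau_e$ with $e\in\gamma=\gamma_i$ to zero together, takes one term of
the expansion of the integrand, and integrates it over the remaining ratios. In
this expansion $\chi=1$ on the lines outside $\gamma$. Each component of
$\gamma$ becomes a local vertex, as one sees from the heat kernel expansion in
normal coordinates and from Taylor's formula for the other factors. The
orderings with a given $\gamma$ fill the region $\tau_e/\delta\in(0,\infty)$
for $e\in\gamma$ and $\tau_e\in(0,1)$ for $e\notin\gamma$. The continued
integral factorizes over the components of $\gamma$ and the contracted graph.
Indeed, give each line its own exponent $z_e$ and split the first range at $1$;
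each piece then converges for suitable ${\rm Re}\,z_e$, and Fubini's theorem
applies. Summing over graphs and over $\gamma$ proves (\ref{expansion}). The
position of any vertex can be kept as a smooth parameter. So an amplitude with
one leg removed is a smooth form, the estimates hold in $C^\infty$, and they
pass from $W$ to $\Gamma$.

From (\ref{expansion}) we deduce the Quantum Action Principle on $M$. Call a
model {\it regular} if $W_z$, or equivalently $\Gamma_z$, has no pole at $z=0$.
Let $W^\delta_z$ be the functional with all lines cut off sharply at
$\tau=\delta$. For a given model we solve $H(V)=U+(\mbox{terms with }\nu\ge1)$
recursively, with $V$ a finite sum, in each order, of terms $\delta^{\nu+nz}$
with $\nu\le0$. For small $r$ this gives
\be
W^\delta_z[V]=W_z[U]+O(\delta^{1/2}),\qquad |z|=r .
\label{cutoff}
\ee
Cut-off graphs with holomorphic vertices are holomorphic. So if $V$ has no pole
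below some order, its polar part in that order tends to that of $W_z[U]$. It is
a finite sum of terms $\delta^\nu\log^n\delta$ with $\nu\le0$, hence the two
are equal. Induction and Cauchy's formula now give:

{\it (a) The first pole of a model is local.

(b) For a regular model, $W_0[U]=\lim_{\delta\to0}W_0^\delta[V(\delta)]$,
where in each order $V(\delta)$ is a finite sum of local functionals times
$\delta^\nu\log^n\delta$ with $\nu\le0$.}

The same triangular argument shows that $V(\delta)$ is determined by $W_0[U]$
and by the lines at $z=0$. Therefore:

{\it (c) If the lines of two regular models agree at $z=0$, the first nonzero
term of the difference of their functionals $W_0$ is local. So is the first
nonzero power of $\hbar$ in the difference of their functionals $\Gamma_0$.}

The local terms in (a) and (c) are terms of $V$ with $\nu=0$. They thus have
exactly the dimension dictated by the homogeneity of the Feynman rules. An
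{\it insertion} is a limit of cut-off graphs with vertices $V(\delta)$ and one
further vertex of the same form. Insertions form a module over the series in
$\hbar$, and the first nonzero term of an insertion is local. By (a) and (b),
each local $Y$ is the first term of an insertion $[Y]\cdot\Gamma$, obtained by
subtracting poles.

We turn to the Ward identities. Let ${\cal D}_KW$ be the sum of graphs with one
line replaced by the kernel $K$. For large ${\rm Re}\,z$ we may move $Q$ from
the legs of a graph to its vertices and lines. This turns $P_t$ into
$-\partial_tR_t$, where $R_t=e^{-t\Delta}$ on forms of degree $0$ and $3$,
\[
R_t=\big[1+\ep^2(1-e^{-t/\ep^2})D^2\big]e^{-t\Delta}
\]
on one-forms, and $R_t$ is the Hodge conjugate of this on two-forms. In the
pure CS theory $R_t=e^{-t\Delta}$. We get
\be
{\cal S}(W_z)\equiv QW_z+{\cal D}_\Pi W_z=(QU)\cdot W_z+{\cal D}_{\rho_z}W_z ,
\label{st}
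\ee
where $(QU)\cdot W_z$ has one vertex replaced by $QU$, and
\[
\rho_z=z\mu^{2z}\int_0^1t^{z-1}R_t\,dt
+z\mu^{2z}\int_1^\infty t^{z-1}(R_t-\Pi)\,dt+(1-\mu^{2z})\Pi .
\]
The ST identity is ${\cal S}(W_0)=0$, the term ${\cal D}_\Pi$ being the usual
Batalin-Vilkovisky contribution of the zero modes. On an acyclic background it
reads $QW_0=0$, which by the tree expansion is equivalent to
\be
\frac12(\Gamma,\Gamma)-\int d\eta\,\frac{\delta\Gamma}{\delta\eta}=0 .
\label{zj}
\ee
The linearization $\B_\Gamma$ of (\ref{zj}) is then nilpotent.

As an operator $\rho_0=1$, so the ST identity holds for trees by the classical
master equation. As a line, however, $\rho_z$ agrees with zero at $z=0$. For an
odd parameter $\vartheta$, the model with vertices $U+\vartheta QU$ and lines
$P_z+\vartheta\rho_z$ has the functional $W_z+\vartheta{\cal S}(W_z)$. Hence
{\it for a regular model ${\cal S}(W_0)$ is an insertion}. Its first term is
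$Q$-closed, as one sees on acyclic backgrounds. Taking the part linear in
$\eta$, we also find that $\B_\Gamma([Y]\cdot\Gamma)$ is an insertion whenever
$Y$ is linear in $\eta$ and the ST identity holds at $\eta=0$.

The remaining identities concern the trivial flat connection and a constant
ghost $\xi$. In a 1PI graph with loops, a leg $\xi$ cannot sit at the vertex
$\la c^*,[c,c]\ra$, because $c^*$ does not propagate. At the vertex
$\la A^*,[A,c]\ra$ both other legs would be internal, and
$\int\la d^\dagger\alpha,[d^\dagger\beta,\xi]\ra=0$. The vertex $\eta_3c^3$
carries at most one external leg. It follows, for every $z$ and every cutoff,
that
\be
\partial_\xi\Gamma\big|_{\eta=0}\quad\mbox{and}\quad
\frac{\delta\Gamma}{\delta\eta_3}\Big|_{\phi=\xi}\quad
\mbox{equal their classical values.}
\label{antighost}
\ee

We can now prove (i). Use as variables $g^2$, $m$, $c$, $A$, $mA^*$, $mc^*$ and
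$m\eta_p$, and regard the last three as the dual antisymmetric tensors. The
Feynman rules of $\Sigma/\hbar$ are then, at fixed $t$, power series in $m$.
The orientation, and odd powers of $m$, enter only through the tensor
$m\varepsilon_{\mu\nu\rho}$. Thus a local term produced by (a) or (c) at $\ell$
loops is $g^{2\ell-2}$ times an $O(3)$-scalar with $d_{\rm UV}=4-\ell$. Every
entry of Table~\ref{table} has a rank congruent to $d_{\rm UV}$ modulo 2, and
so do $m\varepsilon_{\mu\nu\rho}$, the derivative and the curvature. Hence
$\ell$ is even. In particular there is no one-loop CS counterterm, which gives
the bare level its usual meaning. The only terms with at least two fields
$\phi$ occur at $\ell=2$, and none contains $\eta$:
\be
\|A\|^2\ \ (\mbox{ghost number }0),\qquad
\int\la A^\mu,\nabla_\mu c\ra,\ \ \int t_{abc}\,c^aA^b_\mu A^{c\mu}\ \
(\mbox{ghost number }1).
\label{uvlist}
\ee
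The last one is $Q$-closed only if it vanishes, and the second is proportional
to $Q\|A\|^2$. So, for $\mu=1$, a single two-loop counterterm
$g^2b(z)\|A\|^2$ in $\Sigma/\hbar$ makes the model regular and enforces the ST
identity, for all $m$ and all backgrounds. The graphs are unchanged when
lengths and $\ep$ are multiplied by $s$ and $\mu$ by $1/s$, the fields being
fixed as forms. The same counterterm therefore works for every $\mu$. By (c),
the results for two values of $\mu$ could first differ only by a multiple of
$\|A\|^2$, which is not $Q$-closed. They coincide, and (i) is proved.

Two complements follow from the same list. First, we may add to the vertices
\be
\|A\|^2,\qquad\int\eta_0\la A^\mu,A_\mu\ra,\qquad\int\eta_1^\mu\la A_\mu,c\ra .
\label{relevant}
\ee
In the above counting their coefficients are a scalar with $d_{\rm UV}=2$ and
antisymmetric tensors of rank three with $d_{\rm UV}=1$. The list
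(\ref{uvlist}) is not enlarged, so no new pole arises. Hence coefficients which
vanish at $z=0$ have no effect on $\Gamma$.

Second, a constant $\eta_0$ amounts classically to dividing $\hbar$, $\ep$,
$A^*$ and $c^*$ by $1+\eta_0$, with $g^2$ unchanged. To extend this to
$\Gamma$, sum the quadratic vertex $\frac12\eta_0\int\la A,dA\ra$ into the
gauge line. The correction $-\eta_0P_zDP_z$ is again a line, since the
convolution of $t^z(1-e^{-tm^2})$ with itself is $t^{2z+3}$ times a smooth
function. Integration by parts in $t$ brings it to the form
$\int(f_1D+f_2D^2)e^{-t\Delta}dt$. By uniqueness of Laplace transforms, the
corrected line agrees at $z=0$ with that of the rescaled theory. No term of
(\ref{uvlist}) contains $\eta_0$, so (c) gives
\be
\frac{\partial\Gamma}{\partial\eta_0}=
\big(1-\hbar\partial_\hbar-\ep\partial_\ep-{\cal N}_{A^*}-{\cal N}_{c^*}\big)
\Gamma\big|_{\eta=0},
\label{param}
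\ee
where the ${\cal N}$'s are the counting operators.

Next we treat the pure CS theory, with the vertex
\be
U_\CS=\frac16\int(1+\eta)\la\phi,[\phi,\phi]\ra,\qquad QU_\CS=0 .
\label{csvertex}
\ee
Its finiteness is known~\cite{bc,dlps,as}; the following argument is a form of
the vector supersymmetry used in~\cite{dlps}. The terms of $V$ in
(\ref{cutoff}), including those proportional to $\vartheta$, have dimension at
most 3. A monomial with $n\ge2$ fields $\phi$ and ghost number $0$ or $1$ has
total form degree $n$ or $n-1$. It has no room for the curvature, which cannot
be contracted with a single vector. So $V$ can be computed in flat space. There
the kernels of $d^\dagger e^{-t\Delta}$ and $e^{-t\Delta}$ are forms in $dx-dy$
alone. In a graph whose vertices are wedge products, the three differentials of
the common translation must therefore come from the external fields. A term of
dimension at most 3 then has form degree exactly 3, contains no derivative, and
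is itself a wedge product.

By induction, $V$ consists of terms $\int t(\phi,\dots,\phi)$ and
$\int\eta\,t(\phi,\dots,\phi)$, with $t$ invariant and antisymmetric. It has
three arguments in ghost number $0$ and four in ghost number $1$. Now
$H^3(\g)$ is spanned by $f_{abc}$ and $H^4(\g)=0$. Hence
$V=\frac16\int(v+v'\eta)\la\phi,[\phi,\phi]\ra$, with no term in $\vartheta$.
Applying (\ref{antighost}) to both sides of (\ref{cutoff}) gives $v=v'=1$.
Thus the model is regular, obeys the ST identity, and is the limit of the
cut-off theory without counterterms. In particular $\Gamma_\CS$ exists and is
invariant under constant rescalings of the metric.

We are ready for the limit $\ep\to0$. Choose $\mu=m$ and apply
(\ref{expansion}) to the YMCS model, with $\delta=\ep$ and
$\chi(s)=1-e^{-s^2}$ on the gauge lines. By scaling, a term of $H$ of dimension
$n$ carries exactly the factor $\ep^{n-3}$. The lines on the right-hand side
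are $\ep^{-2z}$ times the CS lines, up to relative order $\ep$. The only
$\phi$-dependent terms with a negative power of $\ep$ are the three in
(\ref{relevant}).

Suppose that $\ep^{-1}X(z)$ is the first such term. In its order, $\ep W_z$
tends to $X(z)$ uniformly on the circle. So $X$ has no pole, and the ST
identity gives $QX(0)=0$. But no combination of (\ref{relevant}) is closed: the
variation of the third contains $\eta_1^\mu\la\nabla_\mu c,c\ra$, and those of
the other two contain $\la A^\mu,\nabla_\mu c\ra$. Hence $X(0)=0$, and we can
subtract $\ep^{-1}X(z)$ from the vertices without changing $\Gamma$. By
induction we may assume $H=H_0+O(\ep)$, with $H_0$ of dimension 3. Then
\be
W_z=W_z[H_0]+O(\ep^{1/2}),\qquad|z|=r ,
\label{decouple}
\ee
where $W_z[H_0]$ is built with the CS lines at $\mu=m$. Its Laurent
coefficients are polynomials in $\log\ep$. Those of the polar part are
$O(\ep^{1/2})$ and so vanish. Thus $\Gamma=\Gamma^\infty+O(\ep^{1/2})$, where
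$\Gamma^\infty$ comes from a regular model with vertices of dimension 3. It
inherits (\ref{zj}) and (\ref{antighost}), and its classical term is
$S_\CS+\int\eta\,{\cal O}$.

To identify $\Gamma^\infty$ at $\eta=0$, fix $\ep$. For arbitrary series $Z_A$
and $Z_c$ put $\Gamma_Z=\lambda\Gamma_\CS(T\phi;\hbar/\lambda)$, with $\lambda$
and $T$ as in (ii). This is the vertex functional of the action
$\lambda S_\CS(T\phi)$, in which the five terms
\be
AdA,\qquad A^3,\qquad A^*dc,\qquad A^*Ac,\qquad c^*cc
\label{five}
\ee
of $S_\CS$ are multiplied by $Z_A$, $Z_A/Z_c$, $Z_c$, $1$, $1$. So $\Gamma_Z$
obeys the first identity (\ref{antighost}) with the same classical value as
$\Gamma^\infty$. It obeys (\ref{zj}), also in the presence of the source
(\ref{csvertex}), because $T$ multiplies the pairing of fields and antifields
by $1/\lambda$.

In the model for $\Gamma^\infty$, sum the quadratic vertices with coefficients
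$Z_A-1$ and $Z_c-1$ into the lines. This leaves $\Gamma^\infty$ unchanged. The
new lines are series in the operators $d^\dagger\Delta^{-1-jz}$, and they agree
at $z=0$ with those of $\Gamma_Z$. By (c), the first nonzero term
$\hbar^\ell X$ of $\Gamma^\infty-\Gamma_Z$ is local, of dimension 3 and ghost
number 0. It has three fields and no derivative, or two fields and one
derivative. The condition $\partial_\xi X=0$ removes the cubic ghost terms and
leaves the first three terms of (\ref{five}). A change of $Z_A$ and $Z_c$ in
order $\hbar^\ell$ removes the quadratic ones. The remaining multiple of $A^3$
is BRS invariant by (\ref{zj}), so it is zero. By induction
$\Gamma^\infty=\Gamma_Z$, with unique series $Z_A,Z_c$ independent of the
background. Finally, $\Gamma^\infty$ is invariant under a joint rescaling of
lengths and of $\ep$, and $\Gamma_\CS$ under a rescaling of lengths alone.
Hence $Z_A$ and $Z_c$ do not depend on $\ep$. This proves (ii).

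We come to the level. By (\ref{param}) and (\ref{decouple}),
$\ep\partial_\ep\Gamma$ is a polynomial in $\log\ep$ up to $O(\ep^{1/2})$. The
polynomial vanishes because $\Gamma$ converges. In other words, the soft
breaking of scale invariance left over in~\cite{dfhp} disappears in the limit.
Let $I(\eta)$ be the part of $\Gamma^\infty$ linear in $\eta$. Write $\simeq$
for equality up to counting operators applied to $\Gamma_Z$, and
$\partial_\lambda$ for the derivative at fixed $T$ and $\hbar$. As
$\lambda\Gamma_\CS(\,\cdot\,;\hbar/\lambda)$ is homogeneous of degree one in
$(\lambda,\hbar)$, equation (\ref{param}) becomes
\be
I(1)\simeq\Big(\lambda-\hbar\frac{d\lambda}{d\hbar}\Big)
\partial_\lambda\Gamma_Z .
\label{first}
\ee

We compute $I(1)$ a second time from the descent equations. Let $I_\CS(\eta)$
be the part of $\lambda\Gamma_\CS(T\phi;\hbar/\lambda)$ linear in the source of
(\ref{csvertex}). Multiplying the CS vertex by a constant $v$ turns
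$\Gamma_\CS(\phi;\hbar)$ into $v^{-2}\Gamma_\CS(v\phi;v^2\hbar)$. Therefore
\be
I_\CS(1)\simeq-2\lambda\,\partial_\lambda\Gamma_Z .
\label{ics}
\ee
Consider
\be
J=I+\frac1{2\lambda}I_\CS .
\ee
It is an insertion in the theory $\Gamma_Z$, and $\B_{\Gamma_Z}J=0$ on acyclic
backgrounds. The first term of its part in $\eta_3$ could only be a multiple of
$\int\eta_3\la c,[c,c]\ra$. By the second identity (\ref{antighost}), the
coefficient at constant $c$ is $-\frac1{12}+\frac1{2\lambda}\frac\lambda6=0$.
So $J$ does not depend on $\eta_3$.

The first term of $J$ is therefore $\hbar^\ell\int\eta\,(X_1+X_2+X_3)$, where
$X_p$ is a $p$-form of dimension $p$ and ghost number $3-p$, without curvature.
With $\B$ the BRS operator of $S_\CS$,
\be
\B X_1=0,\qquad\B X_2+dX_1=0,\qquad\B X_3+dX_2=0 .
\ee
Now $\B$ has no cohomology on nonintegrated polynomials of positive dimension.
For its linear part $\phi\mapsto-d\phi$ this is the Poincar\'e lemma for the
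Taylor coefficients of $\phi$, which leaves only the undifferentiated ghost.
The rest of $\B$ raises the number of fields, which is bounded at given
dimension and ghost number, so the statement extends to $\B$. Invariance under
$SO(3)\times G$ is kept by averaging. Hence
\be
X_1=\B Y_1,\qquad X_2=dY_1+\B Y_2,\qquad X_3=dY_2+\B Y_3 .
\ee
Put $Y=\hbar^\ell\int\eta\,(Y_1+Y_2+Y_3)$. A local functional linear in $\eta$,
of dimension 3 and ghost number $-1$, is bilinear in $\phi$ and has no
derivative. It cannot contain $\eta_3$, since $\la c,c\ra=0$. This applies to
$Y$ and to its counterterms. Thus $J-\B_{\Gamma_Z}([Y]\cdot\Gamma_Z)$ is again
a closed insertion without $\eta_3$, and it is of higher order. By induction
$J=\B_{\Gamma_Z}([Y]\cdot\Gamma_Z)$ for a series $Y$ of this form.

Now set $\eta=1$. The vertices of $Y$ reduce to $\int\la A^*,A\ra$ and
$\int\la c^*,c\ra$. Neither contributes to a 1PI graph with loops, because
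$\int\la d^\dagger\alpha,d^\dagger\beta\ra=0$ and $c^*$ does not propagate.
Their brackets with $\Gamma_Z$ are counting operators applied to $\Gamma_Z$.
So $J(1)\simeq0$, and (\ref{ics}) gives
\be
I(1)\simeq\partial_\lambda\Gamma_Z .
\label{second}
\ee

A relation $a\,\partial_\lambda\Gamma_Z+\sum b_\Phi{\cal N}_\Phi\Gamma_Z=0$
forces $a=0$. Indeed, conservation of ghost number lets us take $b_c=0$. In the
lowest order the coefficients of (\ref{five}) then give
$a+2b_A=a+3b_A=a+b_{A^*}=a+b_{c^*}=0$, so all coefficients vanish. Comparing
(\ref{first}) and (\ref{second}), we obtain
\be
\lambda-\hbar\frac{d\lambda}{d\hbar}=1,\qquad\mbox{that is,}\qquad
\frac{d(k\lambda)}{dk}=1 .
\label{ode}
\ee
Thus $\lambda$ receives no correction beyond one loop.

The one-loop constant is read off in flat space, so we prove (iv) next, with
$\eta=0$. Let the metric be flat near a point $o\in M$. For $\phi$ of compact
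support in $\R^3$, let $\phi_s$ be its image under $x\mapsto sx$, placed at
$o$. By scaling, the infinite volume limit is the limit $s\to0$ of $W(\phi_s)$
with $\ep$ replaced by $s\ep$. Regard each external field as one more line, of
length $s$, joining its vertex to the fixed point $o$. The proof of
(\ref{expansion}) then applies with $\delta=s$. The term in which $\gamma$
contains all lines is the flat amplitude $W^{\rm flat}_z(\phi)$, continued
sector by sector.

In every other term, the components of $\gamma$ not containing $o$ add up to
$H$, which has no negative power of $s$. The component containing $o$ carries
$s^n$, where $n$ is the dimension of the legs attaching it to the remaining
lines. These legs have total ghost number zero, so they are not all $c$'s, and
$n\ge1$. Hence $W_z(\phi_s)\to W_z^{\rm flat}(\phi)$ uniformly on the circle,
and so also at $z=0$.

The proof of (\ref{expansion}) applies to $W_z^{\rm flat}$ as well, with the
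external fields as lines of length 1 and the $\tau_e>1$ included in the
orderings. So (\ref{decouple}) holds on $\R^3$. By the preceding argument its
right-hand side is the infinite volume limit of $W_z[H_0]$. The limits
$\ep\to0$ and $s\to0$ therefore commute. Take $\phi=d^\dagger\psi$, with $\psi$
of compact support. By (ii), the quadratic part of $\lim_{\ep\to0}W$ is
\[
\frac12(1-Z_A^{-1})\int\la A,dA\ra+(1-Z_c^{-1})\int\la A^*,dc\ra
\]
plus rescaled CS graphs with two legs. The latter vanish in flat space, since
their legs have total form degree $2<3$. This is statement (iv).

At one loop $Z_A$ and $Z_c$ are thus given by the zero momentum values of the
parity-odd gauge self-energy and of the ghost self-energy. The integrals
converge after angular averaging, so they do not depend on the regularization,
and their colour factor is $h$. Their values are~\cite{pr,gmr}
\be
Z_A=1+\frac73\,\frac hk+O(k^{-2}),\qquad Z_c=1-\frac23\,\frac hk+O(k^{-2}).
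\ee
With (\ref{ode}) this gives $k\lambda=k+h$, which is (iii).

It remains to restore the terms independent of $\phi$, at $\eta=0$. We define
the sum of vacuum graphs as the constant Laurent coefficient of
$-W_z(0)/\hbar$. Such terms of $V$ enter no other graph, so (a) and (c) apply
to them in every order. The only local ones of dimension at most 3 are
${\rm Vol}(M)$ and $\int R$, of dimensions $0$ and $2$. The choice of $\mu$ and
the subtraction of the terms (\ref{relevant}) therefore change the sum only by
multiples of these two. They are also the only new terms in (\ref{decouple}).

As there is no such term of dimension 3, the model $H_0$ stays regular and its
comparison with $\Gamma_Z$ is unchanged. The only graphs lost when quadratic
vertices are summed into the lines are closed chains of them. These are
multiples of ${\rm Tr}\,\Delta^{-jz}$ on coexact forms, which vanishes at $z=0$
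in odd dimension when $\Pi=0$. The limit is thus the CS vacuum series with
$\hbar/\lambda=4\pi i/(k+h)$.

To identify this series we use the heat kernel expansion. Near the diagonal,
the kernel of $\int_{\delta^2}^\infty d^\dagger e^{-t\Delta}dt$ is a bounded
function times the angular two-form, plus a bounded form, uniformly in
$\delta$. On a line with equal end points the local part is proportional to
$\delta_{ab}$ and is annihilated by $f_{abc}$. The cut-off integrands are
therefore uniformly bounded on the compactified configuration spaces
of~\cite{as}. By dominated convergence their integrals tend to those of Axelrod
and Singer, taken without gravitational counterterm. In particular $V(\delta)$
contains no divergent multiple of ${\rm Vol}(M)$ or $\int R$, and (v) follows.

In conclusion, the finiteness of the YMCS theory holds on all closed oriented
three-manifolds and survives the limit of infinite topological mass. In that
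limit the radiative corrections of the massive modes reduce to a rescaling of
the fields, two local gravitational terms, and the one-loop shift $k\to k+h$.
The results extend to any compact connected group, since the perturbation
series splits over the simple ideals and the centre is free. They are
statements about formal series; Wilson loops and nonperturbative effects have
not been considered.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $c$ & $A$ & $A^*$ & $c^*$ & $\eta_p$\\ \hline\hline
ghost number & $1$ & $0$ & $-1$ & $-2$ & $-p$\\ \hline
$d_{\rm IR}$ & $0$ & $1$ & $2$ & $3$ & $p$\\ \hline
$d_{\rm UV}$ & $0$ & $1$ & $3$ & $4$ & $p+1$\\ \hline
rank & $0$ & $1$ & $1$ & $0$ & $3-p$\\ \hline
\end{tabular}
\end{center}
\caption{Ghost numbers, dimensions and tensor ranks. The last two rows refer to
$c$, $A$, $mA^*$, $mc^*$ and $m\eta_p$. A derivative counts 1 and the curvature
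2 in both dimensions, and $d_{\rm UV}(m)=1$.}
\label{table}
\end{table}

\end{document}
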